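\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbf B}
\newcommand{\LL}{\mathcal L}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ld}{\operatorname{ld}}

\begin{document}

\title[Secants of spinor varieties and Lagrangian Grassmannians]
{Non-defectivity of all but finitely many spinor varieties and Lagrangian Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of every secant variety of the spinor variety of type $\mathrm D_n$ for $n\ge 25$, and of the Lagrangian Grassmannian of type $\mathrm C_n$ for $n\ge 16$, in their minimal embeddings. It is always the expected one. In particular, the conjecture of Boralevi and Buczy\'nski holds for $n\ge 16$, and only finitely many varieties in the two families are secant defective. The proof distributes tangent spaces exactly among the irreducible summands for a Levi subgroup. In type $\mathrm D_n$ this is achieved by compressing subsets of the minuscule crystal.
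\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a complex simple algebraic group and let $V$ be an irreducible $G$-module of dimension $N$. Let $X\subset\mathbb P(V)$ be the closed orbit, and put $d=\dim X+1$. The $h$-th secant variety $\sigma_h(X)$ is the closure of the union of the linear spans of $h$ points of $X$. Counting parameters gives
\begin{equation}\label{eq:expected}
\dim\sigma_h(X)\le\min\{hd,N\}-1,
\end{equation}
and $X$ is called \emph{$h$-defective} if the inequality is strict. The defective Veronese varieties were classified by Alexander and Hirschowitz \cite{AH}. Baur, Draisma and de Graaf \cite{BDG} studied the same problem for other closed orbits and conjectured the answer for Grassmannians.

This paper concerns the orthogonal and symplectic counterparts of that conjecture. Let $\mathrm S_n$ be the spinor variety in a half-spin module of $\mathrm{Spin}(2n)$, and let $\mathrm{LG}_n$ be the Lagrangian Grassmannian of $\mathrm{Sp}(2n)$ in its Pl\"ucker embedding. The variety $\mathrm S_n$ is $h$-defective for $(n,h)=(7,3),(8,3),(8,4)$, see \cite{An}. The variety $\mathrm{LG}_n$ is $h$-defective for $(n,h)=(4,3),(4,4)$, and Boralevi and Buczy\'nski \cite{BB} conjectured that there is no other defective case in this family.

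The papers \cite{An,BB} treat small $h$, and Freire, Massarenti and Rischter \cite{FMR} treat $h$ up to a linear function of $n$. The strongest result that we know is due to Taveira Blomenhofer and Casarotti \cite{BC}: equality holds in \eqref{eq:expected} if $h\le N/d-d$ or $h\ge N/d+d$. For each large $n$ this leaves about $2d$ values of $h$ undecided. They include the two critical values $\lfloor N/d\rfloor$ and $\lceil N/d\rceil$, from which all the others would follow.

We close this gap for all large $n$. The main results, Theorems \ref{thm:spinor} and \ref{thm:LG}, say that for every $h\ge1$,
\begin{align*}
\dim\sigma_h(\mathrm S_n)&=\min\Big\{h\tbinom n2+h,\ 2^{n-1}\Big\}-1 &&(n\ge25),\\
\dim\sigma_h(\mathrm{LG}_n)&=\min\Big\{h\tbinom{n+1}2+h,\ \tfrac1{n+2}\tbinom{2n+2}{n+1}\Big\}-1 &&(n\ge16).
\end{align*}
This gives the generic rank in both families, and identifiability up to one step below $\lfloor N/d\rfloor$ (Corollary \ref{cor:rank}). We do not obtain the complete list of defective cases, because the ranks below these two bounds are not treated. What is left of the two classification problems is the rank of finitely many explicit matrices.

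The method is as follows. By Terracini's lemma we have to compute the span of $h$ general tangent spaces. We degenerate them to subspaces compatible with the decomposition of $V$ under a Levi subgroup. In each summand, the argument of \cite{BC} makes the larger subspaces independent as long as some room is left. We arrange that this room is occupied by general \emph{lines}, which cause no loss at all. The main difficulty is that each summand must receive exactly the right total dimension. For $\mathrm S_n$ we construct a degeneration of three tangent spaces which transfers a single dimension from one summand to another. For $\mathrm{LG}_n$ the grading of the big cell provides such a transfer.

Several ingredients come from earlier work. Lemma \ref{lem:stationary} is a version, for subspaces of different shapes, of the stationarity argument of \cite{BC}, which goes back to \AA dlandsvik \cite{Ad}. Splitting tangent spaces along a direct sum is the method of Abo, Ottaviani and Peterson \cite{AOP}. Compression is the shifting operation of extremal set theory, and its meaning as a degeneration is known (cf.\ \cite{Kn}). Lemma \ref{lem:types} combines the tropical approach of Draisma \cite{Dr} with the differential Horace method \cite{AH}. The Horace method has been combined with \cite{BC} before, for Segre--Veronese varieties \cite{ABGO}.

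Section \ref{sec:prelim} collects facts on general translates of subspaces. In Section \ref{sec:crystal} we construct the degeneration of three tangent spaces. Spinor varieties are treated in Section \ref{sec:spinor}, and Lagrangian Grassmannians in Section \ref{sec:LG}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General translates}
Let $H$ be a connected algebraic group over $\C$ and $W$ a finite-dimensional $H$-module. For a list $\LL=(U_1,\dots,U_r)$ of subspaces of $W$, put
\[
\rk\LL=\max_{g\in H^r}\dim S(g),\qquad S(g)=g_1U_1+\dots+g_rU_r .
\]
The maximum is attained on a dense open subset of $H^r$. By semicontinuity, $\rk\LL$ does not increase if some $U_i$ is replaced by a limit of its translates. We call $\LL$ \emph{independent} if $\rk\LL=\sum_i\dim U_i$.

Let $X\subset\mathbb P(V)$ be as in the introduction. By a \emph{tangent space} we mean the $d$-dimensional tangent space $T\subset V$ to the cone over $X$ at a nonzero point. Terracini's lemma (see \cite{Za}) states that
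\begin{equation}\label{eq:terracini}
\dim\sigma_h(X)+1=\rk(T,\dots,T)\qquad(h\text{ copies}).
\end{equation}
Independence is inherited by shorter lists, and spanning by longer lists. So equality in \eqref{eq:expected} for all $h$ follows from the two cases
\begin{equation}\label{eq:critical}
h\in\{\lfloor N/d\rfloor,\ \lceil N/d\rceil\}.
\end{equation}

\subsection{Stationarity}

\begin{lem}\label{lem:stationary}
Let $W$ be irreducible, and let $U\subset W$ satisfy $\rk(\LL,U)<\rk\LL+\dim U$. Then one can adjoin to $\LL$ at most $\dim U-1$ copies of its members so that the new list has rank $\dim W$.
\end{lem}

\begin{proof}
Let $k(\LL)=\rk\LL+\dim U-\rk(\LL,U)$. This is the dimension of $\phi(g)=U\cap S(g)$ for general $g$, and it is positive by assumption. We regard $\phi$ as a rational map from $H^r$ to a Grassmannian.

Suppose first that $\phi$ is constant, with value $K\ne0$. For each $\gamma\in H$ we have $\gamma K\subset\gamma S(\gamma^{-1}g)=S(g)$ for general $g$. Finitely many of the subspaces $\gamma K$ span $W$, so $\rk\LL=\dim W$.

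Suppose next that $k(\LL,U_i)=k(\LL)$ for some $i$. Take $g$ and $g_i'$ general, and let $g'$ be obtained from $g$ by replacing $g_i$ with $g_i'$. The space $U\cap(S(g)+g_i'U_i)$ has dimension $k(\LL)$ and contains both $\phi(g)$ and $\phi(g')$. Thus $\phi(g)=\phi(g')$, that is, $\phi$ does not depend on the $i$-th variable.

Consequently, as long as $\rk\LL<\dim W$, we can increase $k(\LL)$ by adjoining a copy of some member. Since $1\le k(\LL)\le\dim U$, this happens at most $\dim U-1$ times.
\end{proof}

\begin{cor}\label{cor:room}
Let $W$ be irreducible, and let all members of $\LL$ have dimension at most $M$. If
\[
\rk\LL+(\dim U-1)M<\dim W,
\]
then $\rk(\LL,U)=\rk\LL+\dim U$. In particular, adjoining a line increases the rank unless $\rk\LL=\dim W$. \qed
\end{cor}

\section{Compressions in the minuscule crystal of type D}\label{sec:crystal}

\subsection{The half-spin module}
In Sections \ref{sec:crystal} and \ref{sec:spinor}, let $G=\mathrm{Spin}(2n)$ with $n\ge9$, and $X=\mathrm S_n$. Thus
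\[
V={\textstyle\bigwedge^{\mathrm{even}}}\C^n,\qquad N=2^{n-1},\qquad d=1+\tbinom n2 .
\]
The crystal $\B$ of $V$ is the set of subsets of $\{1,\dots,n\}$ of even cardinality. The basis vector $e_x$, $x\in\B$, has weight $\sum_{i\in x}\epsilon_i-\frac12\sum_{i=1}^n\epsilon_i$. The Weyl group acts on $\B$ by permutations of $\{1,\dots,n\}$ and by the maps $x\mapsto x\triangle y$ with $y\in\B$, where $\triangle$ is the symmetric difference.

For $A\subset\B$, let $\langle A\rangle$ be the span of the $e_x$ with $x\in A$. For a root $\alpha$, we denote by $x+\alpha$ the element of $\B$ whose weight exceeds that of $x$ by $\alpha$, if there is one. A root vector $E_\alpha$ sends $e_x$ to a nonzero multiple of $e_{x+\alpha}$ if $x+\alpha$ exists, and to $0$ otherwise. Every $\alpha$-string in $\B$ has at most two elements. The tangent space at $e_x$ is $\langle B(x)\rangle$, where
\[
B(x)=\{\,y\in\B \mid |x\triangle y|\le2\,\}
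\]
is the \emph{ball} with center $x$. Two balls are disjoint if their centers differ in at least six elements.

\subsection{Compressions}
The \emph{compression} $C_\alpha(A)$ of $A\subset\B$ is obtained by replacing $x\in A$ with $x+\alpha$ whenever $x+\alpha$ exists and is not in $A$. A union of sets fixed by $C_\alpha$ is again fixed by $C_\alpha$.

\begin{lem}\label{lem:compression}\mbox{}
\begin{enumerate}
\item The space $\langle C_\alpha(A)\rangle$ is a limit of $G$-translates of $\langle A\rangle$.
\item The set $C_\alpha(B(x))$ is $B(x+\alpha)$ if $x+\alpha$ exists, and is $B(x)$ otherwise.
\item Let $A=\bigsqcup_iA_i$, and let $O$ be the set of elements that lie in two of the sets $C_\alpha(A_i)$. Then
\[
C_\alpha(A)=\Big(\bigcup_iC_\alpha(A_i)\Big)\sqcup(O-\alpha).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\exp(tE_\alpha)=1+tE_\alpha$ on $V$. Considering each $\alpha$-string separately, we see that $\exp(tE_\alpha)\langle A\rangle$ tends to $\langle C_\alpha(A)\rangle$ as $t\to\infty$. This is (1). Since $X$ is smooth, the limit of tangent spaces is the tangent space at the limit point, which gives (2). For (3), an element $y$ lies in $O$ exactly when $y$ and $y-\alpha$ belong to different sets $A_i$, and then both remain in $C_\alpha(A)$. Every other string meets at most one $A_i$.
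\end{proof}

\subsection{A degeneration of three tangent spaces}
Put $m=n-2$. The \emph{class} of $x\in\B$ is $x\cap\{n-1,n\}$. There are four classes. Two distinct classes are \emph{adjacent} or \emph{opposite} according as they differ in one or two elements. Let $\B_\beta$ be the set of elements of class $\beta$, and define the \emph{load} of $A\subset\B$ by
\[
\ld(A)=\sum_\beta|A\cap\B_\beta|\,\mathbf 1_\beta\in\Z^4,
\]
where the $\mathbf 1_\beta$ are the unit vectors. We write $\mathbf b_\beta$ for the load of a ball whose center has class $\beta$. Its entries are $1+\binom m2$ at $\beta$, $m$ at each adjacent class, and $1$ at the opposite class.

\begin{prop}\label{prop:transfer}
Let $\beta'$ and $\beta''$ be the two classes adjacent to $\beta$, in either order. There is a subset $Z_{\beta,\beta'}\subset\B$ such that $\langle Z_{\beta,\beta'}\rangle$ is a limit of translates of a sum of three tangent spaces, and
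\begin{equation}\label{eq:transfer}
\ld(Z_{\beta,\beta'})=2\mathbf b_\beta+\mathbf b_{\beta''}-\mathbf 1_\beta+\mathbf 1_{\beta'} .
\end{equation}
All entries of this vector are at most $m^2+1$.
\end{prop}

\begin{proof}
We write subsets of $\{1,\dots,9\}$ as strings of digits. For a family $O$ of subsets of $\{1,\dots,6\}$, let $O\cdot78$ be the family obtained by adjoining $7$ and $8$ to each member, and define $O\cdot79$ likewise. Start with the disjoint union
\[
A_0=B(\emptyset)\sqcup B(123478)\sqcup B(125679).
\]
We compress three times, using Lemma \ref{lem:compression}(2) and (3).

\smallskip
\emph{Step 1.} Take $\alpha=-\epsilon_7-\epsilon_8$. The three balls become $B(\emptyset)$, $B(1234)$ and $B(125679)$. Only the first two meet, and their intersection $O_1$ consists of the two-element subsets of $1234$. We obtain
\[
A_1=\big(B(\emptyset)\cup B(1234)\big)\sqcup (O_1\cdot78)\sqcup B(125679).
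\]

\smallskip
\emph{Step 2.} Take $\alpha=-\epsilon_7-\epsilon_9$. The first two parts of $A_1$ are fixed. The third becomes $B(1256)$, which does not meet $O_1\cdot78$. Put
\[
Y=B(\emptyset)\cup B(1234)\cup B(1256),\qquad
O_2=B(1256)\cap\big(B(\emptyset)\cup B(1234)\big).
\]
Explicitly,
\[
O_2=\{12,\,15,\,16,\,25,\,26,\,56,\,1235,\,1236,\,1245,\,1246,\,123456\}.
\]
We obtain $A_2=Y\sqcup(O_1\cdot78)\sqcup(O_2\cdot79)$.

\smallskip
\emph{Step 3.} Take $\alpha=\epsilon_8-\epsilon_9$. The first two parts of $A_2$ are fixed. The third becomes $O_2\cdot78$, which does not meet $Y$ because $O_2$ contains none of the three centers. Since $O_1\cap O_2=\{12\}$, we obtain
\[
Z=Y\sqcup\big((O_1\cup O_2)\cdot78\big)\sqcup\{1279\}.
\]

By Lemma \ref{lem:compression}(1), $\langle Z\rangle$ lies in the closure of the orbit of $\langle A_0\rangle$. On the other hand, as multisets,
\[
B(\emptyset)+B(1234)+B(1256)=Y+(O_1\cup O_2)+\{12\}.
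\]
Sort the elements of $\B$ by their intersection with $\{3,9\}$. Adjoining $78$ does not change this intersection. So $Z$ has the same distribution as the three balls together, except that one element has moved from $\emptyset$ to $\{9\}$. The three centers give $\emptyset$, $\{3\}$ and $\emptyset$.

Now apply a permutation taking $9$ to the element of $\beta\triangle\beta'$ and $3$ to the element of $\beta\triangle\beta''$. Then apply $x\mapsto x\triangle y$ for some $y\in\B_\beta$. The image of $Z$ satisfies \eqref{eq:transfer}. The largest entry is the one at $\beta$, namely $2+2\binom m2+m-1=m^2+1$.
\end{proof}

\section{Secant varieties of spinor varieties}\label{sec:spinor}

\subsection{Balancing the load}
A \emph{move} on $\Z^4$ is the addition of $\mathbf 1_{\beta'}-\mathbf 1_\beta$ for adjacent classes $\beta,\beta'$.

\begin{lem}\label{lem:balance}
Suppose that $P=\lfloor h/4\rfloor-4d$ is nonnegative. There is a list of subsets of $\B$, consisting of $k$ sets of the form $Z_{\beta,\beta'}$ and $h-3k$ balls for some $k$, such that
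\begin{enumerate}
\item each class contains the centers of at least $P$ of the balls,
\item each entry $t_\beta$ of the total load is $\lfloor hd/4\rfloor$ or $\lceil hd/4\rceil$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h=4q+r$ with $-1\le r\le2$. Begin with $q$ balls centered in each class. Their total load is constant, which settles the case $r=0$.

If $r=\pm1$, add or remove one ball, so that the load changes by $\pm\mathbf b_\beta$. The $d$ units of $\mathbf b_\beta$ can be redistributed arbitrarily, using at most two moves for each. If $r=2$, add one ball in each of two opposite classes. Group the classes into two adjacent pairs. The added load of each pair is $d$, and it can be spread evenly within the pair by at most $d$ moves.

In all cases we have $h$ balls, at least $\lfloor h/4\rfloor$ in each class, and at most $2d$ moves bring their total load to the form (2). For each move from $\beta$ to $\beta'$, replace two balls of class $\beta$ and one of class $\beta''$ by $Z_{\beta,\beta'}$. By \eqref{eq:transfer} this performs the move. At most $4d$ balls are taken from each class.
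\end{proof}

\subsection{The dimension formula}

\begin{thm}\label{thm:spinor}
For $n\ge25$, the spinor variety $\mathrm S_n\subset\mathbb P^{2^{n-1}-1}$ is not $h$-defective for any $h$.
\end{thm}

\begin{proof}
Put $M=m^2+1$. We first note that
\begin{equation}\label{eq:numericD}
N/4\ge d\,\big(5d+(m-1)M\big).
\end{equation}
For $n=25$ the two sides are $4194304$ and $301\cdot13165=3962665$. When $n\ge25$ increases by one, each of $d$, $m-1$ and $M$ is multiplied by less than $1.1$, while $N$ doubles. So \eqref{eq:numericD} holds for all $n\ge25$.

Let $h$ be as in \eqref{eq:critical}. Then $\lfloor h/4\rfloor\ge\lfloor N/(4d)\rfloor$, so \eqref{eq:numericD} gives
\begin{equation}\label{eq:P}
P\ge d+(m-1)M .
\end{equation}
Let $A_1,\dots,A_r$ be the list given by Lemma \ref{lem:balance}. By \eqref{eq:terracini} and Proposition \ref{prop:transfer},
\[
\dim\sigma_h(X)+1\ge\rk(\langle A_1\rangle,\dots,\langle A_r\rangle).
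\]

Let $H=\mathrm{Spin}(2m)$ be the subgroup of $G$ corresponding to the indices $1,\dots,m$. Each $\langle\B_\beta\rangle$ is a half-spin module for $H$, hence irreducible of dimension $N/4$. Let $\LL_\beta$ be the list of its subspaces $\langle A_i\cap\B_\beta\rangle$, with rank taken with respect to $H$. A general element of $H^r$ attains the four ranks $\rk\LL_\beta$ simultaneously. Therefore
\begin{equation}\label{eq:split}
\dim\sigma_h(X)+1\ge\sum_\beta\rk\LL_\beta .
\end{equation}

Fix $\beta$. The members of $\LL_\beta$ have dimension at most $M$, and their dimensions add up to $t_\beta\le N/4+d$. The balls centered in the opposite class contribute at least $P$ lines. The balls centered in adjacent classes contribute at least $2P$ members of dimension $m$, which we call \emph{medium}. All other members are called \emph{large}. By \eqref{eq:P}, the large and medium members together have total dimension
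\[
R\le t_\beta-P\le N/4-(m-1)M .
\]
The large members alone have total dimension at most
\[
R-2mP\le N/4-2m(m-1)M\le N/4-M^2 .
\]

We build $\LL_\beta$ one member at a time: first the large members, then the medium ones, and finally the lines. Before a large member is adjoined, the rank is at most $N/4-M^2$. Before a medium member is adjoined, it is at most $R-m<N/4-(m-1)M$. In both cases Corollary \ref{cor:room} shows that the rank increases by the full dimension of the new member. Each line then increases the rank by one until it reaches $N/4$. Hence $\rk\LL_\beta=\min\{t_\beta,N/4\}$.

Since $N/4$ is an integer, Lemma \ref{lem:balance}(2) shows that all $t_\beta$ are at most $N/4$ if $hd\le N$, and all are at least $N/4$ if $hd\ge N$. The right-hand side of \eqref{eq:split} is therefore $\min\{hd,N\}$.
\end{proof}

\section{Secant varieties of Lagrangian Grassmannians}\label{sec:LG}

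\subsection{The dimension formula}

\begin{thm}\label{thm:LG}
For $n\ge16$, the Lagrangian Grassmannian $\mathrm{LG}_n$ in its Pl\"ucker embedding is not $h$-defective for any $h$.
\end{thm}

The proof occupies Section \ref{subsec:proofLG}. We first record a consequence of the two theorems. The variety $X$ is called \emph{$h$-identifiable} if a general point of $\sigma_h(X)$ lies in the span of a unique set of $h$ points of $X$.

\begin{cor}\label{cor:rank}
Let $X$ be $\mathrm S_n$ with $n\ge25$ or $\mathrm{LG}_n$ with $n\ge16$. A general vector of $V$ is a sum of $\lceil N/d\rceil$ vectors of the cone over $X$, and of no fewer. Moreover, $X$ is $h$-identifiable for all $h\le\lfloor N/d\rfloor-1$.
\end{cor}

\begin{proof}
The first assertion is immediate. Massarenti and Mella \cite{MM} proved that an irreducible nondegenerate $X\subset\mathbb P^{N-1}$ is $h$-identifiable if $(h+1)d\le N$, its Gauss map is generically finite, and it is not $(h+1)$-defective. The Gauss map of a smooth nonlinear projective variety is finite \cite{Za}, so their theorem applies.
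\end{proof}

\subsection{Proof of Theorem \ref{thm:LG}}\label{subsec:proofLG}
From now on $X=\mathrm{LG}_n$ with $n\ge16$. Put $D=\binom{n+1}2$, so that $d=D+1$.

\subsubsection{The grading}
The big cell of $X$ is parametrized by the symmetric $n\times n$ matrices $A$ through
\[
\nu(A)=\sum_{k=0}^n\nu_k(A)\in V=\bigoplus_{k=0}^nW_k ,
\]
where $\nu_k(A)$ is the vector of $k\times k$ minors of $A$. The summands $W_k$ are irreducible for the Levi subgroup $\mathrm{GL}_n$. Up to a character, $W_k$ is the Schur module of shape $(2^k)$, and
\[
N_k=\dim W_k=\frac1{k+1}\binom nk\binom{n+1}k=N_{n-k}.
\]
For invertible $A$, let $T(A)$ be the tangent space at $\nu(A)$. It is spanned by $\nu(A)$ and its $D$ partial derivatives. For $I\subset\{0,\dots,n\}$, let $T_I(A)$ be its projection to $W_I=\bigoplus_{k\in I}W_k$. We write $T_k(A)$ when $I=\{k\}$.

The group $\mathrm{GL}_n$ is transitive on invertible symmetric matrices. So, for general $A$, the spaces $T_k(A)$ and $\C\nu_k(A)$ are general translates of fixed subspaces $T_k$ and $\C\nu_k$ of $W_k$. We call copies of $\C\nu_k$ simply \emph{lines}. Let $1\le k\le n-1$. By Euler's relation, $T_k(A)$ is the image of the differential of $\nu_k$. At the identity matrix this differential is the restriction of the faithful action of $\mathfrak{gl}_n$ on $\bigwedge^k\C^n$. Hence $\dim T_k=D$, and Corollary \ref{cor:room} gives:
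\begin{equation}\label{eq:indep}
\text{$a$ copies of $T_k$ and $p$ lines are independent if $aD+p+D^2\le N_k$.}
\end{equation}

We will cut $V$ into two halves
\[
E^-=W_0\oplus\dots\oplus W_{c^-},\qquad E^+=W_n\oplus\dots\oplus W_{n-c^+},
\]
where $c^-=\lfloor n/2\rfloor$ and $c^+=\lfloor(n-1)/2\rfloor$. Put $Q=N_{c^+}$.

\begin{lem}\label{lem:numericC}
Let $c$ be $c^-$ or $c^+$. Then $N_0\le\dots\le N_c$, and
\[
Q\le N_c\le2Q,\qquad 2(D-6)Q\ge(n+4)D^4,\qquad N_{c-1}\ge2D^2 .
\]
\end{lem}

\begin{proof}
We have
\[
\frac{N_k}{N_{k-1}}=\frac{(n-k+1)(n-k+2)}{k(k+1)}.
\]
This is at least $1$ for $k\le c$. For $k=c$ it is less than $2$, because $n-c\le c+2$ and $c\ge7$. This proves the monotonicity and the bounds on $N_c$.

For $n=16$ we have $D=136$ and $Q=27810640$, and the middle inequality reads $7230766400\ge6842040320$. When $n\ge16$ increases by one, its right-hand side is multiplied by at most $\frac{21}{20}(\frac98)^4<2$. The number $Q$ is multiplied by at least
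\[
\frac{(n+1)(n+2)}{(n+1-c^+)(n+2-c^+)}\ge\frac{4(n+1)(n+2)}{(n+4)(n+6)}>2 .
\]
So the inequality persists. Finally, $N_{c-1}\ge Q/2\ge2D^2$.
\end{proof}

\subsubsection{Degenerations of tangent spaces}
Fix a partition of $\{0,\dots,n\}$ into intervals. A \emph{type} is one of the following, and each has an associated \emph{piece}:
\begin{itemize}
\item an interval $I$ of the partition with $|I|\ge2$, with piece $T_I(A)$;
\item a pair $(k,k')$ with $1\le k\le n-1$ and $k'=k\pm1$, where $k$ and $k'$ lie in different intervals, with piece $T_k(A)\oplus\C\nu_{k'}(A)$.
\end{itemize}

\begin{lem}\label{lem:types}
There are automorphisms $\Phi_t$ of $V$, $t\in\C^\times$, scalar on each $W_k$, with the following property. For every type there is an integer $\sigma$ such that, for every invertible $A$, the piece is spanned by limits as $t\to0$ of vectors of $\Phi_tT(t^{-\sigma}A)$.
\end{lem}

\begin{proof}
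Choose multiples $\sigma_0\le\dots\le\sigma_{n-1}$ of $3$ such that $\sigma_{k-1}=\sigma_k$ exactly when $k-1$, $k$ and $k+1$ lie in one interval. Put $\varphi(j)=\sum_{i<j}\sigma_i$, and let $\Phi_t$ act on $W_j$ by $t^{\varphi(j)}$. With $w_j=\varphi(j)-\sigma j$, the space $\Phi_tT(t^{-\sigma}A)$ is spanned by $\sum_jt^{w_j}\nu_j(A)$ and its partial derivatives in $A$.

For an interval $I$, let $\sigma$ be the slope of $\varphi$ on $I$. Then $w_j$ is minimal exactly on $I$. Dividing the spanning vectors by the lowest power of $t$ gives $T_I(A)$ in the limit.

For the type $(k,k+1)$ take $\sigma=\sigma_k-1$, and for $(k,k-1)$ take $\sigma=\sigma_{k-1}+1$. Then $w_k<w_{k'}<w_j$ for all other $j$. The partial derivatives give $T_k(A)$ in the limit. By Euler's relation the space also contains $\sum_j(j-k)t^{w_j}\nu_j(A)$, which gives $\nu_{k'}(A)$.
\end{proof}

By semicontinuity, the span of general tangent spaces has dimension at least that of the span of their pieces, for any choice of types. This remains true after projecting to some $W_I$, and after adjoining fixed subspaces of individual summands $W_k$, since both operations are compatible with $\Phi_t$.

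\subsubsection{One half of $V$}
We state the next lemma for $E=E^-$, $c=c^-$ and $I=\{0,\dots,c\}$. The same statement and proof apply to $E^+$ and $c^+$ after replacing each index $k$ by $n-k$.

\begin{lem}\label{lem:half}
There is an integer $b_0\ge0$ with the following properties.
\begin{enumerate}
\item The number $R=\dim E-b_0d$ satisfies
\[
N_c-N_c/D-nDd\le R\le N_c+cD^2 .
\]
\item Let $b,\varepsilon,p$ be integers such that
\[
b_0\le b\le b_0+D,\qquad \varepsilon\ge0,\qquad p\ge(c+2)D^2,
\]
and suppose that $L=bd+\varepsilon D+p$ is at most $\dim E+d$. Take $b$ spaces $T_I(A)$, $\varepsilon$ spaces $T_c(A)$ and $p$ lines $\C\nu_c(A)$, all at independent general points. Then their span has dimension $\min\{L,\dim E\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $a_0=0$ and
\[
a_k=\max\Big\{0,\ \Big\lfloor\frac{N_k-a_{k-1}-D^2}{D}\Big\rfloor\Big\}\qquad(1\le k\le c-1).
\]
Then $a_k\le N_k/D$, and by Lemma \ref{lem:numericC},
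\begin{equation}\label{eq:ak}
N_k-D^2-D<a_kD+a_{k-1}\le N_k .
\end{equation}
Let $a=\sum_ka_k$. Summing \eqref{eq:ak} over $k$ and using $(c-1)(D^2+D)+1\le cD^2$, we get
\begin{equation}\label{eq:a}
\dim E-N_c-cD^2\le ad-a_{c-1}\le\dim E-N_c .
\end{equation}
We set $b_0=a+2cD$. Since $2c\le n$ and $a_{c-1}\le N_c/D$, property (1) follows from \eqref{eq:a}.

For (2), let $S$ be the span of the $b$ spaces $T_I(A)$ and the $\varepsilon$ spaces $T_c(A)$. We apply Lemma \ref{lem:types} twice, with the partition into single indices.

\smallskip
\emph{Claim 1: $S+W_c=E$.}
Project to $W_0\oplus\dots\oplus W_{c-1}$. Among the $b$ points, give $a_k+2D$ of them the type $(k,k+1)$ for each $1\le k\le c-1$, and give one the type $(1,0)$. There are enough points for this, and we discard the rest. The last point spans the one-dimensional space $W_0$. For $k\ge1$, the summand $W_k$ receives at least $a_k+2D$ copies of $T_k$ and at least $a_{k-1}$ lines. If $a_k+D+1$ copies of $T_k$ are independent, then together with the lines they span $W_k$, by \eqref{eq:ak}. Otherwise $a_k+2D$ copies span $W_k$, by Lemma \ref{lem:stationary}.

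\smallskip
\emph{Claim 2: $\dim S=bd+\varepsilon D$.}
Give $a_k$ of the $b$ points the type $(k,k+1)$ for each $1\le k\le c-1$. Give the remaining $e=b-a$ points the type $(c,c-1)$, and note that $e\le(n+1)D\le D^2$. We check independence in each summand.

For $1\le k\le c-2$, the summand $W_k$ receives $a_k$ copies of $T_k$ and $a_{k-1}$ lines. These are independent by \eqref{eq:indep} if $a_k>0$, and by \eqref{eq:ak} if $a_k=0$. The summand $W_{c-1}$ receives $e$ lines in addition. There is room for them, because $N_{c-1}\ge2D^2$ implies $a_{c-1}D+a_{c-2}+D^2\le N_{c-1}$. Finally, $W_c$ receives $e+\varepsilon$ copies of $T_c$ and $a_{c-1}$ lines. By \eqref{eq:a},
\[
(e+\varepsilon)D+a_{c-1}\le L-p-ad+a_{c-1}\le N_c+cD^2+d-p\le N_c-D^2,
\]
so \eqref{eq:indep} applies. This proves Claim 2.

\smallskip
By Claim 1, no proper subspace of $E$ containing $S$ contains $W_c$. The vectors $\nu_c(A)$ span $W_c$. So each of the $p$ lines increases the dimension by one until $E$ is reached. Together with Claim 2, this proves (2).
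\end{proof}

\subsubsection{Joining the two halves}
Let $h$ be as in \eqref{eq:critical}, and put $\delta=hd-N$, so that $|\delta|<d$. Let $b_0^\pm$ and $R^\pm$ be the numbers given by Lemma \ref{lem:half} for $E^\pm$. Put $h'=h-b_0^--b_0^+$. Define integers $u$ and $i$ by
\[
R^--h'=u(D-1)+i,\qquad0\le i<D-1,
\]
and set
\[
b^-=b_0^-+i,\qquad b^+=b_0^+,\qquad\varepsilon^-=u-i,\qquad\varepsilon^+=h'-u .
\]
These four numbers add up to $h$, and they satisfy
\begin{equation}\label{eq:loads}
b^-d+\varepsilon^-D+\varepsilon^+=\dim E^-,\qquad
b^+d+\varepsilon^+D+\varepsilon^-=\dim E^++\delta .
\end{equation}
The first identity is the definition of $u$ and $i$. The second follows because the two left-hand sides add up to $hd$.

We check that $\varepsilon^\pm$ are large enough. Put $r^-=R^--id$ and $r^+=R^++\delta$, so that $\varepsilon^\pm D+\varepsilon^\mp=r^\pm$. Lemma \ref{lem:numericC} gives $(n+1)Dd\le(n+2)D^2\le2Q/D$. Hence, by Lemma \ref{lem:half}(1),
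\[
(1-3/D)\,Q\le r^\pm\le3Q .
\]
Using Lemma \ref{lem:numericC} once more, we obtain
\[
\varepsilon^\pm=\frac{Dr^\pm-r^\mp}{D^2-1}\ge\frac{(D-6)Q}{D^2}\ge\frac{n+4}2D^2\ge(c^-+2)D^2\ge(c^++2)D^2 .
\]

Now apply Lemma \ref{lem:types} to the partition of $\{0,\dots,n\}$ into the two intervals that define $E^-$ and $E^+$. Give $b^-$ points the type of the first interval, and $b^+$ points the type of the second. Give $\varepsilon^-$ points the type $(c^-,c^-+1)$, and $\varepsilon^+$ points the type $(c^-+1,c^-)$. Each half $E^\pm$ then receives the configuration of Lemma \ref{lem:half}(2), with $(b,\varepsilon,p)=(b^\pm,\varepsilon^\pm,\varepsilon^\mp)$. A general choice of the $h$ points is general for both halves. By \eqref{eq:terracini} and \eqref{eq:loads},
\[
\dim\sigma_h(X)+1\ge\dim E^-+\dim E^++\min\{0,\delta\}=\min\{hd,N\}.
\]
This proves Theorem \ref{thm:LG}. \qed

\end{document}
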